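# Small and large solutions of the Minkowski mean curvature equation, without minimax theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boscaggin, Colasuonno and Ziegele proved that the Minkowski mean curvature equation with right-hand side $\lambda u+\mu|u|^{p-2}u$ has two Dirichlet solutions for large $\mu$ and nonresonant $\lambda$. One tends to zero and the other to the distance from the boundary. We give a short proof, the same for every real $\lambda$, in which one energy-decreasing map and the Borsuk–Ulam theorem replace nonsmooth critical point theory. We also prove their theorem on nodal radial solutions by estimating an area in the phase plane.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded $C^2$ domain, let $d=\operatorname{dist}(\cdot,\partial\Omega)$ on $\Omega$, and let $p>2$ and $\mu>0$. Consider

$$
-\mathcal Mu=f(u):=\lambda u+\mu|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{P}
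$$

where $\mathcal Mu=\operatorname{div}\big(\nabla u/\sqrt{1-|\nabla u|^2}\big)$. As in [1], a *solution* lies in $W^{2,q}(\Omega)$ for some $q>N$, has $\|\nabla u\|_\infty<1$, vanishes on $\partial\Omega$, and satisfies the equation a.e.

**Theorem A.** *For every $\lambda\in\mathbb R$ there are $\mu^*,C>0$ such that, for $\mu>\mu^*$, problem (P) has two distinct nonzero solutions $u^{(s)}$ and $u^{(l)}$, with $u^{(l)}>0$ in $\Omega$ and*

$$
\|u^{(s)}\|_\infty+\|u^{(l)}-d\|_\infty\le C\mu^{-1/(N+p)}.
$$

For the ball $B_R$, let $\Lambda_1<\Lambda_2<\cdots$ be the radial Dirichlet eigenvalues of $-\Delta$, and put $\Lambda_0=0$. Define thresholds, nondecreasing in $j$, by

$$
\mu_j^\star(\lambda)=\begin{cases}0&\text{if }\lambda>\Lambda_j,\\ p\,(4^{N+1}j/R)^p&\text{if }0\le\lambda\le\Lambda_j.\end{cases}
$$

**Theorem B.** *Let $\Omega=B_R$, $\lambda\in[\Lambda_k,\Lambda_{k+1})$, $j\ge\max\{1,k\}$ and $\mu>\mu_j^\star(\lambda)$. Then (P) has $2j-k$ radial solutions with*

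$$
0<u^{(s)}_{k+1}(0)<\dots<u^{(s)}_j(0)<u^{(l)}_j(0)<\dots<u^{(l)}_1(0).
$$

*Those with subscript $\ell$ have exactly $\ell-1$ zeros in $(0,R)$. Each decreases strictly up to its first zero and has exactly one local extremum between consecutive zeros.*

### Previous work

These statements contain the two main theorems of Boscaggin, Colasuonno and Ziegele [1]. Their Theorem 1.1 is Theorem A for $\lambda$ outside the Dirichlet spectrum, with convergence but no rate. Their Theorem 1.2 is Theorem B with unspecified thresholds. Earlier work gave pairs of positive solutions for $\lambda\le0$ ([4], see also [5]) and pairs of nodal radial solutions for $\lambda=0$ [6, 7].

The difficult part of Theorem A is the existence of $u^{(s)}$. I know of two proofs.

- The proof in [1] applies Szulkin's nonsmooth linking theorem [8]. It separates $\lambda<\lambda_1$ from $\lambda>\lambda_1$ and estimates the energy on three faces of a cylinder.
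- Boscaggin and Ziegele [2] use oddness to simplify the geometry and cover all $\lambda\ge0$, including eigenvalues. They apply a nonsmooth symmetric linking theorem of Arcoya, Bereanu and Torres, after verifying a weak Palais–Smale condition involving two topologies. They also obtain higher multiplicity and Neumann results, which are not treated here.

Both proofs must then identify nonsmooth critical points with solutions. The proof of Theorem B in [1] uses two comparison lemmas, three systems of polar coordinates, and a rotation theorem imported from [6].

### What is new

The main contribution is the proofs.

- Theorem A is proved without any minimax theorem, deformation lemma, Ekeland principle, Palais–Smale condition or notion of nonsmooth critical point. Their place is taken by Lemma 1, which follows from one convexity inequality.
- In Theorem B, a rescaling removes both comparison lemmas, and an elementary area estimate replaces the rotation theorem.

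The convergence rate and the explicit thresholds, whose order $j^p$ is optimal, are by-products. Section 4, which is not needed for Theorems A and B, covers the more general nonlinearities of [1].

Several ingredients are borrowed. The map in Lemma 1 is the convex splitting step of numerical analysis [9]. Replacing a gradient flow by a map goes back to Birkhoff's curve shortening; see [10] for a general theory. The geometry in §2.2 is that of the symmetric mountain pass [11], as in [2]. Minimization for $u^{(l)}$, energy comparison for the limits, and shooting are as in [1]. The monotonicity of the radial energy $E$ is standard and also appears in [3].

### Quoted results

Besides textbook facts, the proof of Theorem A uses the following.

**(S)** If $b(x,s)$ is a Carathéodory function, bounded for bounded $s$ and decreasing in $s$, then $-\mathcal Mv=b(x,v)$, $v|_{\partial\Omega}=0$, has a solution.

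This is the convex, uniquely solvable case of [4, Theorem 2.1], which rests on [5, 12]. Both earlier proofs also rely on that theorem.

**(BU)** If $U$ is a bounded open symmetric neighbourhood of $0$ in $\mathbb R^{k+1}$, every odd continuous map $\partial U\to\mathbb R^k$ has a zero [13, §4].

**(MP)** Let $(a_{ij})$ be bounded and uniformly elliptic, and let $c\ge0$. If $0\le u\in W^{2,N}(\Omega)$ and $-a_{ij}\partial_{ij}u+cu\ge0$, then $u>0$ in $\Omega$ or $u\equiv0$ [14, Theorem 9.6].

## 2. Proof of Theorem A

Functions are extended by zero outside $\Omega$, and $\|\cdot\|$ is the $L^2$ norm. Let $K$ be the set of $1$-Lipschitz functions on $\mathbb R^N$ that vanish outside $\Omega$. It is compact for uniform convergence and contains $d$ and all solutions. Every $u\in K$ satisfies $|u|\le d$.

If $w$ is a difference of two elements of $K$, then $|w|\ge\frac12\|w\|_\infty$ on a ball of radius $\frac14\|w\|_\infty$. Hence

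$$
\|w\|_\infty^{N+m}\le C_{N,m}\int|w|^m\qquad(m\ge1). \tag{1}
$$

In particular, $L^2$ convergence and uniform convergence agree on $K$.

With $F(s)=\frac\lambda2s^2+\frac\mu p|s|^p$, define on $K$

$$
\Psi(u)=\int_\Omega\Big(1-\sqrt{1-|\nabla u|^2}\Big),\qquad I(u)=\Psi(u)-\int_\Omega F(u).
$$

We have $\frac12\|\nabla u\|^2\le\Psi(u)\le|\Omega|$, and so

$$
\Big|I(u)+\frac\mu p\int|u|^p\Big|\le A:=|\Omega|+|\lambda|\,\|d\|^2. \tag{2}
$$

### 2.1. An energy-decreasing map

**Lemma 1.** *There is an odd continuous map $T:K\to K$, whose fixed points solve (P), such that $I\circ T$ is continuous and*

$$
I(Tu)\le I(u)-\|Tu-u\|^2. \tag{3}
$$

*Proof.* Let $c=|\lambda|+1$. Given $u\in K$, (S) provides a solution $v$ of

$$
-\mathcal Mv=g:=f(u)-c(v-u).
$$

The integrand of $\Psi$ is convex, so for every $w\in K$,

$$
\Psi(w)-\Psi(v)\ge\int\frac{\nabla v\cdot\nabla(w-v)}{\sqrt{1-|\nabla v|^2}}=\int g\,(w-v). \tag{4}
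$$

If $\tilde v,\tilde g$ correspond to $\tilde u\in K$, using (4) both ways gives

$$
\int g\,(\tilde v-v)\le\Psi(\tilde v)-\Psi(v)\le\int\tilde g\,(\tilde v-v). \tag{5}
$$

Comparing the outer terms yields $c\|\tilde v-v\|\le\|f(\tilde u)-f(u)+c(\tilde u-u)\|$. Thus $v$ is unique, and $Tu:=v$ is continuous and odd. Its fixed points solve (P). Since $g$ is bounded independently of $u$, (5) shows that $\Psi\circ T$, and hence $I\circ T$, is continuous.

Finally, $F''\ge-|\lambda|$ gives $F(v)-F(u)\ge f(u)(v-u)-\frac{|\lambda|}2(v-u)^2$. Integrate this and add (4) with $w=u$. The result is $I(u)-I(v)\ge(c-\frac{|\lambda|}2)\|v-u\|^2$, which implies (3). ∎

### 2.2. The small solution

We find an orbit of $T$ whose energy stays above a positive constant.

Let $\lambda_i$ and $\varphi_i$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\Delta$. Fix $k\ge1$ with $\lambda_{k+1}\ge\lambda+3$, and let $P$ be the orthogonal projection onto $\operatorname{span}\{\varphi_1,\dots,\varphi_k\}$.

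In any $(k+1)$-dimensional subspace of $C_c^\infty(\Omega)$, take a closed ball $B$ about $0$ small enough to lie in $K$. By (2), there is $\mu^*>0$ such that $I\le-1$ on the sphere $\partial B$ whenever $\mu>\mu^*$. Fix such a $\mu$.

By (1), we can choose $\rho>0$ so that every $u\in K$ with $\|u\|\le\rho$ satisfies $\mu|u|^{p-2}\le1$ and $I(u)>-1$. Then

$$
I(u)\ge\tfrac12(\lambda_{k+1}-\lambda-1)\rho^2\ge\rho^2\qquad\text{if }u\in K,\ Pu=0,\ \|u\|=\rho. \tag{6}
$$

For $n\ge1$, the set $U_n=\{w\in B:\|T^nw\|<\rho\}$ is symmetric, is open in $B$, and contains $0$. It misses $\partial B$, where $I(T^nw)\le-1$. By (BU), some $w\in\partial U_n$ satisfies $PT^nw=0$. Since also $\|T^nw\|=\rho$, (6) shows that

$$
Z_n=\{w\in B:I(T^nw)\ge\rho^2\}
$$

is nonempty. By Lemma 1 the sets $Z_n$ are compact and nested, so they have a common point $z$.

Summing (3) gives $\sum_n\|T^{n+1}z-T^nz\|^2\le I(z)$. Therefore a subsequential limit $u^{(s)}=\lim T^{n_i}z$ is a fixed point of $T$, hence a solution. It is nonzero because

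$$
I(u^{(s)})=I(Tu^{(s)})=\lim I(T^{n_i+1}z)\ge\rho^2.
$$

### 2.3. The large solution

Let $w$ minimize the continuous function $I\circ T$ on $K$. By (3), $Tw$ minimizes $I$. So does $u^{(l)}:=|Tw|$, which has the same energy. Now (3) forces $Tu^{(l)}=u^{(l)}$, so $u^{(l)}$ is a solution. Since $I(u^{(l)})\le-1$, it differs from $0$ and from $u^{(s)}$.

As $\|\nabla u^{(l)}\|_\infty<1$, we can write $\mathcal Mu^{(l)}=a_{ij}\partial_{ij}u^{(l)}$ with bounded, uniformly elliptic coefficients. Then (MP) with $c=|\lambda|$ gives $u^{(l)}>0$.

### 2.4. The limits

Insert $I(u^{(s)})>0$ and $I(u^{(l)})\le I(d)$ into (2). Since $0\le u^{(l)}\le d$, we get

$$
\int|u^{(s)}|^p\le\frac{pA}\mu,\qquad\int(d-u^{(l)})^p\le\int\big(d^p-(u^{(l)})^p\big)\le\frac{2pA}\mu.
$$

Inequality (1) with $m=p$ completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. Shooting, with the initial value zero included

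Put $y=u'/\sqrt{1-u'^2}$ and $v=r^{N-1}y$. The radial initial value problem is

$$
u'=\frac y{\sqrt{1+y^2}},\qquad v'=-r^{N-1}f(u),\qquad u(0)=\alpha,\quad y(0)=0.
$$

Writing $(u,y)=\alpha(U,Y)$ turns it into

$$
\begin{aligned}
U(r)&=1+\int_0^r\frac{Y}{\sqrt{1+\alpha^2Y^2}}\,ds,\\
Y(r)&=-\int_0^r\Big(\frac sr\Big)^{N-1}\big(\lambda U+\mu\alpha^{p-2}|U|^{p-2}U\big)\,ds.
\end{aligned} \tag{7}
$$

This system makes sense at $\alpha=0$ too. Its kernel is bounded by $1$, so Picard iteration and Gronwall's lemma apply as for a regular ODE. There is no blow-up: $|U'|\le1/\alpha$ if $\alpha>0$, and the system is linear if $\alpha=0$. Thus (7) has a unique solution on $[0,R]$, which depends continuously on $\alpha\in[0,\infty)$ in the uniform norm. By ODE uniqueness on $r>0$, the pair $(U,Y)$ never vanishes.

Let $\theta(r)$ be the continuous argument of $U-ir^{N-1}Y$ with $\theta(0)=0$. Then $\Theta(\alpha):=\theta(R)$ is continuous on $[0,\infty)$. For $\alpha,r>0$,

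$$
(u^2+v^2)\,\theta'=u'v-uv'=r^{N-1}\big(u'y+uf(u)\big)>0. \tag{8}
$$

Set $t_\ell=(\ell-\frac12)\pi$. If $\alpha>0$ and $\Theta(\alpha)=t_\ell$, then $u(|x|)$ solves (P); it lies in $W^{2,\infty}$ because $y/r$ and $y'$ are bounded. By (8), it has exactly $\ell-1$ zeros in $(0,R)$ and the monotonicity properties in Theorem B.

For $\alpha\ge R$, the bound $|u'|<1$ keeps $u$ positive, so $\Theta(\alpha)<t_1$.

For $\alpha=0$, the function $U$ is the regular radial solution of $-\Delta U=\lambda U$. If $\lambda>0$, then $\theta$ increases and reaches $t_\ell$ at the $\ell$-th zero of $U$, which is $R\sqrt{\Lambda_\ell/\lambda}$. If $\lambda=0$, then $\theta\equiv0$. In both cases,

$$
\Theta(0)-t_\ell\ \text{ has the sign of }\ \lambda-\Lambda_\ell. \tag{9}
$$

### 3.2. An area estimate

An orbit that sweeps out a fixed area inside a thin rectangle must turn many times.

**Lemma 2.** *If $\mu>p(4^{N+1}j/R)^p$, then $\Theta(\alpha)>t_j$ for some $\alpha>0$.*

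*Proof.* Let $\gamma=\sqrt{1+y^2}$ and $E=\gamma-1+F(u)$. Then

$$
E'=-\frac{N-1}r\,u'y,\qquad\gamma-1\le u'y=\gamma-\gamma^{-1}\le2(\gamma-1).
$$

Hence $E$ is nonincreasing and $r^{2N-2}E$ is nondecreasing.

We have $E(R/2)\le F(\alpha)$, and $E(R/2)\ge F(\alpha-R/2)$ when $\alpha\ge R/2$. So we can choose $\alpha>0$ with $E(R/2)=1$. On $J=[R/2,R]$ we then have $(R/2r)^{2N-2}\le E\le1$. Using (8) and $uf(u)\ge F(u)$, we obtain on $J$

$$
|u|\le\varepsilon:=(p/\mu)^{1/p},\qquad|v|\le2R^{N-1},\qquad u'v-uv'\ge r^{N-1}E\ge(R/4)^{N-1}.
$$

Suppose $\Theta(\alpha)\le t_j$. Then $J$ splits into fewer than $2j$ intervals on each of which $(u,v)$ stays in one closed quadrant. On such an interval $u$ and $v$ are monotone and do not change sign, so $\int(u'v-uv')\le2\sup|u|\sup|v|$. Summing gives

$$
\frac R2\Big(\frac R4\Big)^{N-1}\le2j\cdot4\varepsilon R^{N-1}.
$$

This says $\mu\le p(4^{N+1}j/R)^p$, a contradiction. ∎

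### 3.3. Conclusion

There is $\alpha_*>0$ with $\Theta(\alpha_*)>t_j$. This follows from (9) and continuity if $\lambda>\Lambda_j$, and from Lemma 2 otherwise. Also $\Theta(0)<t_{k+1}$ by (9), and $\Theta<t_1$ on $[R,\infty)$.

For $k<\ell\le j$, let $a_\ell$ be the smallest root of $\Theta=t_\ell$. For $1\le\ell\le j$, let $b_\ell$ be the largest. By the intermediate value theorem these roots exist and satisfy

$$
0<a_{k+1}<\dots<a_j<\alpha_*<b_j<\dots<b_1.
$$

They are the required initial values. ∎

**Remark.** For fixed $\lambda$, the order $j^p$ is optimal. A radial solution with $j-1$ zeros has a nodal interval of length $L\le R/j$, and $|u|\le L$ there. On that interval, Cauchy–Schwarz from the right endpoint and the equation give

$$
L^{-2}\int r^{N-1}u^2\le\int r^{N-1}u'^2\le\int r^{N-1}uf(u).
$$

Hence $1\le\lambda(R/j)^2+\mu(R/j)^p$.

## 4. General nonlinearities

### 4.1. Arbitrary domains

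Let $f(x,s)=\lambda s+\mu h(x,s)$, where $h$ is Carathéodory and bounded for bounded $s$. Let $F$ and $H$ be the primitives in $s$ that vanish at $0$. As in [1, §2], assume that $sh(x,s)>0$ for $0<|s|<\delta$, and that $H=o(s^2)$ uniformly as $s\to0$.

**Proposition C.** *Suppose that $\lambda$ is not an eigenvalue, or $h$ is odd, or $H\ge Ms^4$ near $0$ with $M>0$. For large $\mu$ there are a solution with $I>0$ and a solution minimizing $I$ with $I<0$. As $\mu\to\infty$, cluster points of minimizers maximize $\int H(x,u)$ on $K$. If $sh>0$ for all $s\ne0$, then solutions with $I>0$ tend uniformly to $0$, and nonnegative minimizers tend uniformly to $d$.*

*Proof.* Let $\omega(x,\cdot)$ be the modulus of continuity of $f(x,\cdot)$ on $[-\|d\|_\infty,\|d\|_\infty]$. It is a bounded Carathéodory function. In Lemma 1, replace $c(v-u)$ by $\beta(x,v-u)$, where $\beta(x,t)=t+\operatorname{sgn}(t)\,\omega(x,|t|)$. Since $\beta(x,t)-t$ is nondecreasing, (5) gives

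$$
\|\tilde v-v\|\le\|f(\cdot,\tilde u)-f(\cdot,u)\|+\|\beta(\cdot,v-\tilde u)-\beta(\cdot,v-u)\|.
$$

So $T$ is well defined, and continuous by dominated convergence.

For $w=v-u$ and $0\le t\le1$, we have $F(x,u+tw)-F(x,u)\ge tf(x,u)w-t\,\omega(x,|w|)|w|$. With (4) and the convexity of $\Psi$, this gives

$$
I(u+tw)\le I(u)-t\|w\|^2.
$$

Thus Lemma 1 holds, except that $T$ need not be odd. Moreover, each $T^n$ is homotopic to the identity through maps that do not increase $I$.

If $h$ is odd, so is $T$. Then §2.2 applies, with $B$ so small that $|w|<\delta$ for $w\in B$, and $\rho$ so small that $\mu H(x,u)\le u^2/2$ for $\|u\|\le\rho$.

Otherwise, let $k\ge0$ be the number of eigenvalues $\le\lambda$, and use the half-ball

$$
B=\{w\in\operatorname{span}(\varphi_1,\dots,\varphi_{k+1}):\|w\|\le\sigma,\ \langle w,\varphi_{k+1}\rangle\ge0\}.
$$

As $\varphi_i\in C^1(\overline\Omega)$, for small $\sigma$ we have $B\subset K$ and $|w|<\delta$ on $B$. The flat face is $\{0\}$ if $k=0$. If $k\ge1$, then $\Psi(w)\le\frac12\lambda_k\|w\|^2+C\int w^4$ on it. Under either remaining hypothesis, $I\le0$ on this face for small $\sigma$ and large $\mu$. On the round face $\int H$ has a positive minimum, so $I<0$ there for large $\mu$. Fix such $\sigma$ and $\mu$.

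For small $\rho<\sigma$, as in (6), we have $I\ge\eta:=\frac14(\lambda_{k+1}-\lambda)\rho^2$ on $\Sigma=\{u\in K:Pu=0,\ \|u\|=\rho\}$. The map $G(u)=Pu+\|u-Pu\|\varphi_{k+1}$ is the identity on $B$ and equals $\rho\varphi_{k+1}$ exactly on $\Sigma$. Our homotopy keeps $\partial B$ off $\Sigma$, so $G\circ T^n$ has Brouwer degree $1$ at $\rho\varphi_{k+1}$. Hence $T^n(B)$ meets $\Sigma$, and §2.2 concludes with $\eta$ in place of $\rho^2$.

In all cases a minimizer of $I$ exists and is a fixed point of $T$, as in §2.3. Its energy is negative because $I$ takes negative values on $\partial B$.

Finally, $|I+\mu\int H|\le A$. So minimizers satisfy $\int H\ge\max_K\int H-2A/\mu$, and solutions with $I>0$ satisfy $\int H\le A/\mu$. Under the global sign condition, $0$ is the only element of $K$ with $\int H\le0$, and $d$ is the only possible nonnegative maximizer. Compactness of $K$ gives the limits. ∎

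### 4.2. Balls

As in [1, §3], take the right-hand side $\lambda u+\mu q(r)g(u)$. Here $q>0$ is continuous on $[0,R]$, $g$ is locally Lipschitz, and $C_1|s|^p\le sg(s)\le C_2|s|^p$ for $|s|<\delta$, with $C_1>0$.

**Proposition D.** *Theorem B holds with finite thresholds that are nondecreasing in $j$ and vanish for $\lambda>\Lambda_j$. For its last sentence, assume also that $sg(s)>0$ for $0<|s|\le R$.*

*Proof.* In (7) the nonlinear term becomes $\mu q\,g(\alpha U)/\alpha$, extended by $0$ at $\alpha=0$. We still have $\theta'>0$ where $|u|<\delta$. So the levels $\frac\pi2+\pi\mathbb Z$ are crossed only upwards, and the zero count is unchanged. Dirichlet solutions satisfy $|u|\le R$, so the extra sign condition gives $\theta'>0$ along them. It remains to prove Lemma 2 with some finite threshold; taking successive maxima then makes the thresholds monotone.

Let $f$ and $F$ again denote the model nonlinearity and its primitive. Put $X=\sqrt{1+v^2}-1$, $Z=F(u)$ and $E=X+Z$. Since $E(R/2)$ tends to $0$ as $\alpha\to0$ and to $\infty$ as $\alpha\to\infty$, we can choose $\alpha$ with $E(R/2)=1$. On $J$, while $|u|<\delta$,

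$$
u'=a\,\frac v{\sqrt{1+v^2}},\qquad v'=-b\,f(u),\qquad a(r),b(r)\in[1/C,C],
$$

with $C$ independent of $\mu$ and $\alpha$. Thus $aX'+bZ'=0$. Within a quadrant $X'$ does not change sign, so one of $C^2X+Z$ and $X+C^2Z$ is nondecreasing and the other is nonincreasing. Hence $E$ changes by at most a factor $C^2$ per quadrant.

For large $\mu$ we have $|u(R/2)|<\delta$. Follow the solution from $R/2$ to the first $r_1$ at which $r_1=R$, or $|u|=\delta$, or $\theta$ has gained $j\pi$. It passes through at most $2j+1$ quadrants, so $1/L\le E\le L$ with $L=C^{4j+2}$. Therefore, on $[R/2,r_1]$,

$$
|u|\le(pL/\mu)^{1/p},\qquad|v|\le L+1,\qquad u'v-uv'\ge\frac1{CL}.
$$

The area estimate of Lemma 2 gives $r_1-R/2=O(\mu^{-1/p})$. So for large $\mu$ only the third alternative can occur. Since $\theta(R/2)>-\pi/2$, we get $\theta(r_1)>t_j$, and hence $\Theta(\alpha)>t_j$. ∎

## References

1. A. Boscaggin, F. Colasuonno, R. Ziegele, *Positive and nodal solutions for the Minkowski mean curvature equation: multiplicity and asymptotics*, arXiv:2607.15956 (2026).
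2. A. Boscaggin, R. Ziegele, *Multiplicity via symmetry for the Minkowski mean curvature equation: Dirichlet and Neumann problems*, arXiv:2611.07963 (2026).
3. A. Boscaggin, F. Colasuonno, R. Ziegele, *Collapse and saturation for radial nodal solutions of a Lorentz–Minkowski mean curvature equation*, arXiv:2610.10166 (2026).
4. C. Bereanu, P. Jebelean, J. Mawhin, *The Dirichlet problem with mean curvature operator in Minkowski space – a variational approach*, Adv. Nonlinear Stud. 14 (2014), 315–326; corrigendum, 16 (2016), 173–174.
5. C. Corsato, F. Obersnel, P. Omari, S. Rivetti, *Positive solutions of the Dirichlet problem for the prescribed mean curvature equation in Minkowski space*, J. Math. Anal. Appl. 405 (2013), 227–239.
6. A. Boscaggin, M. Garrione, *Pairs of nodal solutions for a Minkowski-curvature boundary value problem in a ball*, Commun. Contemp. Math. 21 (2019), 1850006.
7. G. Dai, J. Wang, *Nodal solutions to problem with mean curvature operator in Minkowski space*, Differential Integral Equations 30 (2017), 463–480.
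8. A. Szulkin, *Minimax principles for lower semicontinuous functions and applications to nonlinear boundary value problems*, Ann. Inst. H. Poincaré Anal. Non Linéaire 3 (1986), 77–109.
9. D. J. Eyre, *Unconditionally gradient stable time marching the Cahn–Hilliard equation*, Mater. Res. Soc. Symp. Proc. 529 (1998), 39–46.
10. Yu. B. Rudyak, F. Schlenk, *Lusternik–Schnirelmann theory for fixed points of maps*, Topol. Methods Nonlinear Anal. 21 (2003), 171–194.
11. A. Ambrosetti, P. H. Rabinowitz, *Dual variational methods in critical point theory and applications*, J. Funct. Anal. 14 (1973), 349–381.
12. R. Bartnik, L. Simon, *Spacelike hypersurfaces with prescribed boundary values and mean curvature*, Comm. Math. Phys. 87 (1982/83), 131–152.
13. K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.
14. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
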